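\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Secant analysis of matrix convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Hansen and Tomiyama on
differential conditions for matrix convexity of a fixed order, in the stronger
global form due to Hein\"avaara. Their proofs pass through the criterion of
Kraus. We work directly with the defining inequality, subtract a different
secant of the function in each matrix entry, and apply Rolle's theorem. No
matrix function is differentiated. Divided differences are needed only for the
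determinant identity in the original statement, which we read off from Newton's
interpolation formula.
\end{abstract}

\section{Introduction}

Fix a natural number $n$ and an open interval $I$. A function
$f\colon I\to\mathbf R$ is called $n$-convex when the matrix
\begin{equation}\label{difference}
\lambda f(A)+(1-\lambda)f(B)-f(\lambda A+(1-\lambda)B)
\end{equation}
is positive semi-definite for all $\lambda\in[0,1]$ and all Hermitian
$n\times n$ matrices $A,B$ whose eigenvalues lie in $I$. With $f\in C^{2n}(I)$
and points $t,s,t_1,\dots,t_n\in I$ one associates the Hankel matrix
\[
K_n(f;t)=\left(\frac{f^{(i+j)}(t)}{(i+j)!}\right)_{i,j=1}^n
\]
and, for $r=1,\dots,n$, the matrices of divided differences
\[
H_r=\bigl([t_i,s,t_j]_f\bigr)_{i,j=1}^r,\qquad
M_r=\bigl([t_1,\dots,t_i,s,t_1,\dots,t_j]_f\bigr)_{i,j=1}^r.
\]
The main theorem of Hansen and Tomiyama \cite[Theorem 1.2]{HT1} makes three
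assertions about such a function.
\begin{enumerate}
\item[(a)] $\det H_r=\det M_r\cdot\prod_{1\le l<i\le r}(t_i-t_l)^2$ for
$r=1,\dots,n$.
\item[(b)] If $f$ is $n$-convex, then $K_n(f;t)\ge0$ for every $t\in I$.
\item[(c)] If $K_n(f;t_0)$ is positive definite, then $f$ is $n$-convex in an
open subinterval of $I$ containing $t_0$.
\end{enumerate}
They completed their proof of (b) in \cite{HT2}. Hein\"avaara \cite{He1} proved
the converse of (b), which contains (c), and later gave the simplest proof of
this equivalence that we know of \cite[Sections 4 and 5]{He2}.

All of these proofs rest on the criterion of Kraus \cite{Kr}, by which
$n$-convexity amounts to $H_n\ge0$ whenever $s\in\{t_1,\dots,t_n\}$. That
criterion takes some work even for smooth $f$. One calculates the second
derivative of $\epsilon\mapsto f(A+\epsilon X)$ for polynomials, extends the
formula by approximation, and isolates a single matrix $H_n$ by a further
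limit, cf.\ \cite[Section 3]{Ha}. Hein\"avaara then uses a pairing with rational
functions to write the quadratic form of $H_n$ as a divided difference of order
$2n$ of $fq^2$, where $q$ is a polynomial, and concludes by the theory of
divided differences with repeated nodes.

We prove the equivalence from the spectral theorem and Rolle's theorem, with
neither Kraus' criterion nor divided differences. We do borrow from \cite{He2}
the functions $fq^2$, together with the following observation. A real
polynomial $q$ of degree less than $n$ has for each $t$ an expansion
$q(x)=\sum_{i=1}^n c_i(x-t)^{n-i}$, and Leibniz' rule gives
\[
\frac{(fq^2)^{(2n)}(t)}{(2n)!}
=\sum_{i,j=1}^n c_ic_j\,\frac{f^{(i+j)}(t)}{(i+j)!}\,.
\]
Consequently
\begin{equation}\label{Leibniz}
K_n(f;t)\ge0\quad\Longleftrightarrow\quad
(fq^2)^{(2n)}(t)\ge0\ \text{ for all such } q.
\end{equation}

\subsection{Secant matrices}

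Take $f\in C^{2n}(I)$ and $t_1,\dots,t_n\in I$. Let $\ell_{ij}$ be the affine
function that agrees with $f$ at $t_i$ and $t_j$, understood as the tangent at
$t_i$ if $t_i=t_j$. We put
\[
g_{ij}=f-\ell_{ij}\qquad\text{and}\qquad
G(x)=\bigl(g_{ij}(x)\bigr)_{i,j=1}^n\qquad x\in I,
\]
and call the real symmetric matrix $G(x)$ the secant matrix. For a Hermitian
$n\times n$ matrix $A$ with spectrum in $I$ we put
\begin{equation}\label{R}
R(A)=\sum_{(a,u)}\bigl(u_i\,g_{ij}(a)\,\bar u_j\bigr)_{i,j=1}^n,
\end{equation}
where $u=(u_1,\dots,u_n)$ runs through an orthonormal basis of eigenvectors of
$A$, and $a$ is the eigenvalue belonging to $u$.

\begin{lemma}\label{secants}
If $\lambda A+(1-\lambda)B$ is the diagonal matrix $T=\diag(t_1,\dots,t_n)$,
then the matrix \eqref{difference} equals $\lambda R(A)+(1-\lambda)R(B)$.
\end{lemma}

\begin{proof}
Subtracting an affine function from $f$ does not change \eqref{difference}. To
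calculate its $(i,j)$ entry we may therefore replace $f$ by $g_{ij}$. The
$(i,j)$ entry of $g_{ij}(T)$ is $\delta_{ij}\,g_{ij}(t_i)=0$, and by the spectral
theorem the $(i,j)$ entries of $g_{ij}(A)$ and $g_{ij}(B)$ are those of $R(A)$
and $R(B)$.
\end{proof}

Suppose next that $t_1,\dots,t_n$ are distinct, and set
\[
p(x)=\prod_{k=1}^n(x-t_k)\qquad\text{and}\qquad p_i(x)=\prod_{k\ne i}(x-t_k).
\]
By Lagrange interpolation $p_1,\dots,p_n$ form a basis for the real polynomials
of degree less than $n$.

\begin{lemma}\label{Rolle}
Let $v\in\mathbf R^n$ and $q=v_1p_1+\cdots+v_np_n$. For every $x\in I$ different
from $t_1,\dots,t_n$ there is a $\xi\in I$ such that
\[
\sum_{i,j=1}^n\frac{v_i}{x-t_i}\;g_{ij}(x)\;\frac{v_j}{x-t_j}
=\frac{(fq^2)^{(2n)}(\xi)}{(2n)!}\,.
\]
\end{lemma}

\begin{proof}
Each product $p_i\,g_{ij}\,p_j$ vanishes together with its derivative at every
$t_k$. Indeed, two of the three factors vanish there unless $i=j=k$, and in
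that case $g_{kk}(t_k)=g_{kk}'(t_k)=0$. Denote the left hand side in the lemma
by $\gamma$. The function
\[
F=\sum_{i,j=1}^n v_iv_j\,p_i\,g_{ij}\,p_j-\gamma p^2
=fq^2-\gamma p^2-\sum_{i,j=1}^n v_iv_j\,p_i\,\ell_{ij}\,p_j
\]
then has double zeros at $t_1,\dots,t_n$ and one more zero at $x$. By Rolle's
theorem $F^{(2n)}(\xi)=0$ for some $\xi\in I$. The last sum is a polynomial of
degree less than $2n$, so this equation reads
$(fq^2)^{(2n)}(\xi)=(2n)!\,\gamma$.
\end{proof}

\subsection{The differential criterion}

\begin{theorem}[Hansen--Tomiyama, Hein\"avaara]\label{main}
A real function $f\in C^{2n}(I)$ is $n$-convex if and only if $K_n(f;t)\ge0$ for
every $t\in I$.
\end{theorem}

\begin{proof}
Suppose that $K_n(f;t)\ge0$ throughout $I$. If $t_1,\dots,t_n$ are distinct,
then \eqref{Leibniz} and Lemma~\ref{Rolle} show that $G(x)\ge0$ for $x$
different from these points, and by continuity for all $x\in I$. The same then
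holds if some of the points coincide, since their secant matrix arises from
that of $n$ distinct points by selecting rows and the corresponding columns,
with repetitions. Each term in \eqref{R} has the form $DG(a)D^*$ with
$D=\diag(u_1,\dots,u_n)$, hence $R(A)\ge0$ for every $A$. Given $A$, $B$ and
$\lambda$ we may assume, after a unitary conjugation, that
$\lambda A+(1-\lambda)B$ is diagonal. Lemma~\ref{secants} now shows that
\eqref{difference} is positive semi-definite.

Suppose instead that $K_n(f;t_0)$ is not positive semi-definite for some
$t_0\in I$. By \eqref{Leibniz} and continuity there is a real polynomial $q$ of
degree less than $n$ such that $(fq^2)^{(2n)}<0$ in an open interval
$J\subseteq I$. Choose distinct $t_1,\dots,t_n\in J$ and write
$q=v_1p_1+\cdots+v_np_n$. Let $E$ be the matrix with all entries equal to one,
let $T=\diag(t_1,\dots,t_n)$, and fix $\epsilon>0$ so small that
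\[
A=T+\epsilon E\qquad\text{and}\qquad B=T-\epsilon E
\]
have their spectra in $J$. An eigenvector $u$ of $A$ or $B$ with eigenvalue $a$
satisfies
\[
(a-t_i)u_i=\beta\qquad i=1,\dots,n,
\]
where $\beta=\pm\epsilon(u_1+\cdots+u_n)$. If $\beta$ were zero, then $u$ would
have at most one non-zero coordinate and also coordinate sum zero, which is
impossible. Thus $\beta\ne0$, the eigenvalue $a$ differs from every $t_i$, and
$u_i=\beta/(a-t_i)$. Lemma~\ref{Rolle}, applied in $J$, provides a $\xi\in J$
with
\[
\sum_{i,j=1}^n v_iu_i\,g_{ij}(a)\,\bar u_jv_j
=|\beta|^2\,\frac{(fq^2)^{(2n)}(\xi)}{(2n)!}<0.
\]
Summing over the eigenvectors we get $(R(A)v\mid v)<0$ and $(R(B)v\mid v)<0$.
By Lemma~\ref{secants} with $\lambda=1/2$ the function $f$ is not $n$-convex.
\end{proof}

The theorem contains (b). It also gives (c), because a matrix $K_n(f;t)$ that is
positive definite at $t_0$ stays so in an open interval around $t_0$, and the
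theorem applies in that interval.

Note that for $n=1$ the argument is the usual calculus proof that convexity is
equivalent to $f''\ge0$, and Lemma~\ref{Rolle} is Taylor's formula. For general
$n$ we have $g_{ij}(x)=(x-t_i)(x-t_j)[t_i,x,t_j]_f$. The statement of
Lemma~\ref{Rolle} is therefore what one obtains by combining Hein\"avaara's
identity in \cite{He2} with the mean value theorem for divided differences,
while our proof of it adapts the classical derivation of the remainder in
Hermite interpolation. The matrix $R(A)$ is the first order Taylor remainder at
$T$ of the matrix function $f$, and expressions for this remainder by second
divided differences are familiar in perturbation theory. The direction $E$ is
the one traditionally used to test matrix monotonicity, cf.\
\cite[Section 3]{Ha}. What we have not seen elsewhere is the entrywise
subtraction of secants, which makes both lemmas immediate and leads from
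$K_n(f;t)$ to the inequality and back without an intermediate criterion.

\section{The determinant identity}

It remains to prove (a), which was not used above. We need only the basic
properties of divided differences \cite{dB}: for $f\in C^{2n}(I)$ they are
defined for up to $2n+1$ points, distinct or not, they are symmetric in these
points, and they obey the recursion
\[
[x,Z]_f=[y,Z]_f+(x-y)[y,x,Z]_f,
\]
where $Z$ stands for a list of points. The change of basis below is Newton's.
Its counterpart for L\"owner matrices appears in \cite[Section 4]{He2}.

\begin{proposition}
Let $f\in C^{2n}(I)$, let $s,t_1,\dots,t_n\in I$ and $1\le r\le n$. Then
$H_r=NM_rN^T$, where $N$ is the lower triangular $r\times r$ matrix with entries
$N_{ik}=\prod_{l<k}(t_i-t_l)$. In particular, assertion {\rm(a)} holds.
\end{proposition}

\begin{proof}
The recursion, used with $x=t_i$ and successively $y=t_1,\dots,t_{i-1}$, gives
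Newton's formula
\[
[t_i,Z]_f=\sum_{k=1}^i N_{ik}\,[t_1,\dots,t_k,Z]_f
\]
for any list $Z$ of at most $n+1$ points in $I$. We apply it first to $t_i$ and
then to $t_j$ and obtain
\[
[t_i,s,t_j]_f=\sum_{k=1}^i\sum_{m=1}^j
N_{ik}\,[t_1,\dots,t_k,s,t_1,\dots,t_m]_f\,N_{jm}.
\]
This is the stated factorization. Assertion (a) follows by taking determinants,
since $\det N=\prod_{i=1}^rN_{ii}=\prod_{1\le l<i\le r}(t_i-t_l)$.
\end{proof}

\end{document}
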